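\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\rg}{\operatorname{rank}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}
\title[Fine Selmer groups and completely split primes]{Fine Selmer groups, class groups of division fields and completely split primes}
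\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R23}
\keywords{$p$-adic Lie extension, fine Selmer group, ideal class group, $\mu$-invariant, completely split prime, weak Leopoldt conjecture}

\begin{abstract}
Let $A$ be an abelian variety over a number field $K$, and let $K_\infty/K$ be a finitely ramified $p$-adic Lie extension with torsion-free pro-$p$ Galois group. Kleine and M\"uller compared the fine Selmer group of $A$ over $K_\infty$ with the Iwasawa module of ideal class groups modulo $p^k$. They assumed that $K_\infty$ contains $A[p^k]$ and that no prime above $p$ or of bad reduction splits completely.

We prove a comparison theorem which needs neither assumption. It involves the class groups of $K_\infty(A[p^k])$ and an explicit local error term at the completely split primes.

When $K_\infty$ contains $A[p^k]$, we show that the theorem is optimal for every odd $p$ and every $k$. The error bound is attained with both signs, and beyond level $p^k$ the discrepancy between the two modules can be any finite sequence of integers. The proofs of optimality rest on a control theorem for radical extensions of dihedral $\Z_p$-towers.
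\end{abstract}

\maketitle

\section{Introduction}\label{section:1}

The leading term in Iwasawa's formula for the class numbers in a $\Z_p$-extension is governed by the $\mu$-invariant. This invariant is conjectured to vanish for cyclotomic $\Z_p$-extensions. In other towers it can be arbitrarily large, as Iwasawa showed by exploiting primes which split completely (see \cite{Iw}).

Coates and Sujatha discovered that the vanishing of the cyclotomic $\mu$-invariant is closely tied to the same property of the \emph{fine Selmer group} of an elliptic curve (see \cite[Theorem~3.4]{CS}). Lim and Murty extended this to abelian varieties (see \cite[Theorem~5.5]{LM}), and Kleine and M\"uller turned it into an equality of invariants over $p$-adic Lie extensions. We need some notation in order to state their result.

Let $K$ be a number field, totally imaginary if $p=2$. As in \cite{KM2}, we call a Galois extension $K_\infty/K$ \emph{admissible} if only finitely many primes ramify in it and $G=\Gal(K_\infty/K)$ is an infinite, torsion-free, pro-$p$, $p$-adic Lie group. This covers uniform groups. For a finitely generated $\Z_p[[G]]$-module $X$, let $r(X)$ be its rank, and put
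\[ f_i(X)=\rg_{\F_p[[G]]}\bigl(p^iX[p^\infty]/p^{i+1}X[p^\infty]\bigr),\qquad \mu(X)=\sum_{i\ge0}f_i(X). \]
Let $A/K$ be an abelian variety of dimension $d$. We write $Y_A$ for the Pontryagin dual of its fine Selmer group over $K_\infty$, and $Y(K_\infty)$ for the projective limit of the $p$-class groups in $K_\infty$. Put
\[ \delta_i=r(Y_A)+f_i(Y_A)-2d\,f_i(Y(K_\infty)). \]
Let $\Sigma$ consist of the primes of $K$ which divide $p$, ramify in $K_\infty$ or are bad for $A$. Let $\Sigma_s\subseteq\Sigma$ be the subset of primes which split completely in $K_\infty$. For uniform $G$, the main theorem of \cite{KM1} is equivalent to the following statement:
\begin{equation}\label{eq:KM}
 \text{if $A[p^k]\subseteq A(K_\infty)$ and $\Sigma_s=\emptyset$, then $\delta_i=0$ for $0\le i<k$.}
\end{equation}
(See \cite[Theorem~7.2]{KM1}; the factor $2d$ is omitted in Theorem~1.1 there.) In \cite[Theorem~1.1]{KM2} it is extended to admissible extensions and to Galois representations, under the same two hypotheses.

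Both hypotheses are serious restrictions. For given $A$ and $K_\infty$, the first one usually allows few values of $k$, or none. The second one excludes from $\Sigma$ the kind of primes on which Iwasawa's examples rest. Our first result needs neither of them. For $k\ge1$ we define
\[ L_\infty=K_\infty(A[p^k]),\qquad Z_k=\bigl(Y(L_\infty)\otimes_{\Z_p}A[p^k]^\vee\bigr)_{\Gal(L_\infty/K_\infty)}. \]
For a finite prime $v$, let $\Phi_v$ be the quotient of $A(K_v^{\ur})[p^\infty]$ by its maximal divisible subgroup. If $v\nmid p$, this is the $p$-part of the component group of the N\'eron model. Let $I_{v,k}$ be an inertia group of $v$ in $K(A[p^k])/K$. With $\rg_p$ denoting the $p$-rank, we put
\[ t=\sum_{v\in\Sigma_s}\rg_p\Phi_v,\qquad h_k=\sum_{v\in\Sigma_s}\rg_pH^1(I_{v,k},A[p^k]). \]

\begin{thm}\label{thm:A}
Let $A/K$ be any abelian variety, let $K_\infty/K$ be any admissible extension, and let $k\ge1$. Then
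\[ -t-h_k\;\le\; r(Y_A)+f_i(Y_A)-f_i(Z_k)\;\le\; t\qquad\text{for }0\le i<k. \]
\end{thm}

\begin{cor}\label{cor:A}
\textup{(a)} If $A[p^k]\subseteq A(K_\infty)$, then $|\delta_i|\le t$ for $0\le i<k$.

\textup{(b)} If $\Sigma_s=\emptyset$, then $r(Y_A)=f_{k-1}(Z_k)$ and $\mu(Y_A)=\mu(Z_k)-k\,r(Y_A)$ for all sufficiently large $k$.

\textup{(c)} If no prime above $p$ splits completely in $K_\infty$, then $\mu(Z_k)=k\,r(Y_A)+O(1)$ as $k\to\infty$.
\end{cor}

Part (a) contains \eqref{eq:KM}. In its setting, a semistable prime $v\in\Sigma_s$ not dividing $p$ contributes its toric rank to $t$. In the setting of (c), the \emph{weak Leopoldt conjecture} $r(Y_A)=0$ is equivalent to the boundedness of $\mu(Z_k)$. We do not prove this conjecture in general.

One might hope that $\delta_i=0$ holds without any decomposition hypothesis, or for all $i$ as soon as $A[p]\subseteq A(K_\infty)$. We disprove both statements for every odd $p$. First, the bound in Corollary~\ref{cor:A}(a) is attained with both signs.

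\begin{thm}\label{thm:B}
Let $p$ be odd, let $k\ge1$, and let $E/\Q$ be an elliptic curve with multiplicative reduction at some prime $\ell\ne p$. There are arbitrarily large integers $t_0$ with the following property. For every $\delta\in\{-t_0,-t_0+2,\dots,t_0\}$ there exist a number field $K\supseteq\Q(E[p^k])$ and a $\Z_p$-extension $K_\infty/K$ such that, for $A=E$,
\[ t=t_0\qquad\text{and}\qquad \delta_i=\delta\quad(0\le i<k). \]
\end{thm}

Second, the range $i<k$ cannot be enlarged, even under the hypotheses of \eqref{eq:KM} and even if one asks only for an inequality.

\begin{thm}\label{thm:C}
Let $p$ be odd and $k\ge1$. Let $E/\Q$ be an elliptic curve whose $p$-adic Galois image contains $1+p^kM_2(\Z_p)$.

\textup{(a)} For every finite sequence of integers $d_k,\dots,d_m$ there exist a number field $K\supseteq\Q(E[p^k])$ and a $\Z_p$-extension $K_\infty/K$ such that, for $A=E$, we have $\Sigma_s=\emptyset$ and $\delta_i=d_i$ for $k\le i\le m$.

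\textup{(b)} Let $p=5$ and $E=X_0(11)$. Let $(a_i)_{i\ge k}$ and $(b_i)_{i\ge k}$ be non-increasing sequences of integers which are eventually zero. Then there exist $K\supseteq\Q(E[5^k])$ and a $\Z_5$-extension $K_\infty/K$ with $\Sigma_s=\emptyset$ such that
\[ r(Y_E)=0,\qquad f_i(Y(K_\infty))=a_i,\qquad f_i(Y_E)=b_i\qquad\text{for all }i\ge k. \]
\end{thm}

By Serre's open image theorem, the hypothesis on $E$ holds for large $k$ whenever $E$ has no complex multiplication. For $y^2+y=x^3-x$ it holds for all odd $p$ and all $k$ (see \cite[\S5.5]{Se}).

Both theorems are deduced from a control theorem (Theorem~\ref{thm:control}) for suitable extensions $F(\sqrt[p^n]{a})/F$. It allows us to build towers in which the two Iwasawa modules copy the multiplicative group and the group of points of an abelian variety over prescribed residue fields (Theorem~\ref{thm:real}).

Several of the ideas have predecessors. The passage from fine Selmer groups to class groups goes back to \cite[Lemma~3.8]{CS}, and invariants of quotients modulo $p^k$ are used in \cite{LS,KM1}. Quotients of class groups of division fields similar to $Z_k$ were studied by Prasad and Shekhar \cite{PS} at finite level, and by Hiranouchi and Ohshita \cite{HO} for the cyclotomic tower of an elliptic curve over $\Q$. Tamagawa numbers enter anticyclotomic $\mu$-invariants of Selmer groups in the work of Pollack and Weston \cite{PW}. Our towers refine those of Iwasawa, with auxiliary primes chosen in the spirit of Scholz and Reichardt. For class groups alone, exact $\mu$-invariants were realised by Ozaki \cite{Oz} and computed in examples by Hubbard and Washington \cite{HW}.

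Section~\ref{section:2} fixes the notation, and Section~\ref{section:3} contains the auxiliary results. The control theorem is proved in Section~\ref{section:4}, and the main theorems in Section~\ref{section:5}.

\section{Background and notation}\label{section:2}

\subsection{Iwasawa modules}
We write $M^\vee$ for the Pontryagin dual of $M$, and $G_F$ for the absolute Galois group of a field $F$. For $G$ as above, $\Lambda=\Z_p[[G]]$ and $\Omega=\F_p[[G]]$ are Noetherian domains (see \cite{AB}). The $\mu$-invariant is additive in short exact sequences of finitely generated torsion modules (see \cite[Corollary~3.37]{Ve}). By \cite[Corollary~1.10]{Ho}, every finitely generated $\Lambda$-module $X$ satisfies
\begin{equation}\label{eq:howson}
 \rg_\Omega(X/pX)=r(X)+\rg_\Omega X[p].
\end{equation}
We put $\rho_i(X)=\rg_\Omega(p^iX/p^{i+1}X)$.

Consider finitely generated modules which are killed by a power of $p$. We call such a module \emph{negligible} if its $\mu$-invariant is zero. We write $X\approx X'$ if $X$ and $X'$ are linked by a chain of homomorphisms with negligible kernels and cokernels.

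\subsection{Fine Selmer groups and ideal class groups}
Let $K_\Sigma$ be the maximal extension of $K$ which is unramified at the finite primes outside $\Sigma$. Then $Y_A$ is the dual of
\[ \Sel_{0,A}(K_\infty)=\ker\Bigl(H^1(K_\Sigma/K_\infty,A[p^\infty])\longrightarrow\prod_{w\mid\Sigma}H^1(K_{\infty,w},A[p^\infty])\Bigr). \]
For an algebraic extension $M$ of $K$, class field theory identifies $Y(M)$ with $\Gal(H(M)/M)$, where $H(M)$ is the maximal unramified abelian pro-$p$-extension of $M$. All the Iwasawa modules below are finitely generated by Nakayama's lemma. In a local cohomology group, $H^1_{\ur}$ is the kernel of restriction to inertia, and $H^1_s=H^1/H^1_{\ur}$.

\subsection{Dihedral towers}\label{section:dihedral}
Let $p$ be odd, and fix a complex conjugation $\iota\in G_\Q$.

\begin{defn}
A $\Z_p$-extension $F_\infty/F$ of a number field, with group $\Gamma$, is a \emph{dihedral tower} if $\mu_p\subseteq F$, both fields are stable under $\iota$, conjugation by $\iota$ inverts $\Gamma$, and no prime above $p$ splits completely in $F_\infty$. We then put
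\[ F^+=F^\iota,\qquad c=[F:\Q]/2,\qquad u=f_0(Y(F_\infty)). \]
\end{defn}

We call a finite prime of $F$ \emph{split} if it splits completely in $F_\infty$. The split primes have density zero, and all other finite primes are finitely decomposed. Every element of $\Gal(F_\infty/F^+)\setminus\Gamma$ has order $2$. Hence every prime $q\nmid p$ which is inert over $F^+$ is split.

The localisation $R=\Z_p[[\Gamma]]_{(p)}$ is a discrete valuation ring with uniformiser $p$. We write $X_R$ for the localisation of $X$, so that $\rho_i(X)=\dim_{R/p}p^iX_R/p^{i+1}X_R$. We use $\len$ for the length of an $R$-module or of a finite abelian $p$-group. If $X$ is killed by a power of $p$, then
\begin{equation}\label{eq:growth}
 \len\bigl(X_{\Gamma^{p^j}}\bigr)=\len(X_R)\,p^j+O(1),
\end{equation}
and $X_R=0$ if and only if $X$ is finite.

Let $Q$ be a finite set of split primes. A finite $p$-primary $G_F$-module $N$ is \emph{$Q$-good} if $G_F$ acts on it through a $p$-group and $N$ is unramified at every split prime outside $Q$. We define
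\[ U^Q(N)=\{\xi\in H^1(F_\infty,N):\xi\text{ is unramified at all }w\nmid Q\},\qquad X^Q(N)=(U^Q(N)^\vee)_R. \]
The analogous group over a finite extension $K_\infty$ of $F_\infty$ is denoted by $U^Q(K_\infty,N)$.

If $g\in G_{F_\infty}$ acts trivially on $N$, then $\xi(g)\in N$ depends only on the class $\xi$. For $N=\Z/p^n$, evaluation at $g$ defines an element $[g]\in X^Q(N)$. Dividing by $R[g]$ corresponds to passing to the classes which vanish at all $G_F$-conjugates of $g$.

For a split prime $q$ we fix a decomposition group $G_{F_q}\subseteq G_{F_\infty}$. We let $\sigma_q\in G_{F_q}$ be a lift of Frobenius and $\tau_q$ an inertia element which generates tame inertia. The residue field is denoted by $\kappa_q$.

\section{Auxiliary results}\label{section:3}

\subsection{Ranks of Iwasawa modules}

\begin{lemma}\label{lemma:rho}
Let $X$, $X'$ and $X''$ be finitely generated $\Lambda$-modules.

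\textup{(a)} We have $\rho_i(X)=r(X)+f_i(X)$, and $\rho_i(X)=\rho_i(X/p^k)$ for $i<k$.

\textup{(b)} If $X'\to X\to X''\to0$ is exact, then $0\le\rho_i(X)-\rho_i(X'')\le\rho_0(X')$.

\textup{(c)} If $X\approx X'$, then $\rho_i(X)=\rho_i(X')$ for all $i$.
\end{lemma}
\begin{proof}
(a) The module $\bar X=X/X[p^\infty]$ has no $p$-torsion. Hence $p^iX/p^{i+1}X$ is an extension of $p^i\bar X/p^{i+1}\bar X\cong\bar X/p$ by $p^iX[p^\infty]/p^{i+1}X[p^\infty]$. Now apply \eqref{eq:howson} to $\bar X$. The second assertion is clear.

(b) Reducing modulo $p^{i+1}$ and replacing $X'$ by its image, we may assume that $p^{i+1}X=0$ and $X'\subseteq X$. The kernel of the surjection $p^iX\to p^iX''$ then lies in $X'[p]$, which has rank $\rho_0(X')$ by \eqref{eq:howson}.

(c) By the snake lemma, a map with negligible kernel and cokernel keeps this property modulo $p^j$. Therefore $\sum_{i<j}\rho_i(X)=\mu(X/p^j)$ is the same for $X$ and $X'$.
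\end{proof}

The next lemma is well known. We recall the proof, since it matters that no decomposition hypothesis is needed.

\begin{lemma}\label{lemma:torsion}
If $K_\infty/K$ is admissible, then $r(Y(K_\infty))=0$.
\end{lemma}
\begin{proof}
Passing to an open subgroup, we may assume that $G$ is uniform, of dimension $l$. Let $K_j$ be the fixed field of $G_j=G^{p^j}$. There is an exact sequence
\[ H_2(G_j,\Z_p)\longrightarrow Y(K_\infty)_{G_j}\longrightarrow\Gal(H(K_\infty)/K_j)^{\mathrm{ab}}. \]
The first group has bounded $\Z_p$-rank. The last one is finite modulo its inertia subgroups, each of which has rank at most $l$. A prime which ramifies in $K_\infty$ has infinite decomposition group, so only $o(p^{lj})$ primes of $K_j$ ramify. Thus $\rg_{\Z_p}Y(K_\infty)_{G_j}=o(p^{lj})$. On the other hand, this rank is $r(Y(K_\infty))p^{lj}+O(p^{(l-1)j})$ by \cite[Theorem~1.10]{Ha}.
\end{proof}

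\subsection{Local conditions}
Let $K_\infty/K$ be admissible, $W=A[p^\infty]$ and $N=A[p^k]$. A \emph{finite local condition} $\cL$ is a $G$-stable family of finite subgroups $\cL_w\subseteq H^1(K_{\infty,w},N)$, for $w\mid\Sigma$. Let $\Sel_\cL$ be the group of classes in $H^1(K_\Sigma/K_\infty,N)$ which localise into every $\cL_w$, and put $X_\cL=\Sel_\cL^\vee$. For $v\in\Sigma_s$, the condition is given by a subgroup $\cL_v\subseteq H^1(K_v,N)$.

\begin{lemma}\label{lemma:change}
Let $\cL'\subseteq\cL$ be finite local conditions. Then
\begin{align*}
 0\le\rho_i(X_\cL)-\rho_i(X_{\cL'})&\le\sum_{v\in\Sigma_s}\rg_p(\cL_v/\cL'_v),\\
 0\le\mu(X_\cL)-\mu(X_{\cL'})&\le\sum_{v\in\Sigma_s}\len(\cL_v/\cL'_v).
\end{align*}
Up to $\approx$, the module $X_\cL$ depends only on the groups $\cL_v$ with $v\in\Sigma_s$.
\end{lemma}
\begin{proof}
Choose one prime $w$ above each $v\in\Sigma$, with decomposition group $G_w\subseteq G$. Dualising the localisation map gives an exact sequence
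\[ \bigoplus_{v\in\Sigma}\Lambda\otimes_{\Z_p[[G_w]]}(\cL_w/\cL'_w)^\vee\longrightarrow X_\cL\longrightarrow X_{\cL'}\longrightarrow0. \]
If $G_w\neq1$, the summand is filtered by copies of $\F_p[[G/G_w]]$. This is a proper cyclic quotient of the domain $\Omega$, so the summand is negligible. If $G_w=1$, the summand has $\rho_0=\rg_p(\cL_v/\cL_v')$ and $\mu=\len(\cL_v/\cL'_v)$. The inequalities follow from Lemma~\ref{lemma:rho}(b) and the additivity of $\mu$. For the last assertion, compare two conditions with their intersection.
\end{proof}

We apply this to the conditions
\begin{align*}
 \cF_w&=\ker\bigl(H^1(K_{\infty,w},N)\to H^1(K_{\infty,w},W)\bigr),\\
 \cU_w&=H^1\bigl(K_{\infty,w}(N)^{\ur}/K_{\infty,w},N\bigr).
\end{align*}
The first is finite because it is isomorphic to $W(K_{\infty,w})/p^k$. The second is finite because the Galois group involved is topologically finitely generated.

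\begin{lemma}\label{lemma:identify}
We have $Y_A/p^k\approx X_\cF$ and $Z_k\approx X_\cU$.
\end{lemma}
\begin{proof}
The map $H^1(K_\Sigma/K_\infty,N)\to H^1(K_\Sigma/K_\infty,W)[p^k]$ is surjective with finite kernel. The preimage of $\Sel_{0,A}(K_\infty)[p^k]=(Y_A/p^k)^\vee$ is $\Sel_\cF$.

Since $\Delta=\Gal(L_\infty/K_\infty)$ is finite, the restriction map
\[ H^1(K_\Sigma/K_\infty,N)\longrightarrow\Hom_\Delta(\Gal(K_\Sigma/L_\infty)^{\mathrm{ab}},N) \]
has finite kernel and cokernel. The preimage of $\Hom_\Delta(Y(L_\infty),N)=Z_k^\vee$ is $\Sel_\cU$.
\end{proof}

\begin{lemma}\label{lemma:local}
Let $v\in\Sigma_s$ and $\mathcal C_v=\cF_v\cap\cU_v$. Then
\[ \rg_p(\cF_v/\mathcal C_v)\le\rg_p\Phi_v,\qquad \rg_p(\cU_v/\mathcal C_v)\le\rg_p\Phi_v+\rg_pH^1(I_{v,k},N). \]
If $v\nmid p$, the orders of both quotients are bounded independently of $k$.
\end{lemma}
\begin{proof}
Let $I\subseteq G_{K_v}$ be the inertia group, and put $H=H^1_{\ur}(K_v,N)\subseteq\cU_v$. Restriction embeds $\cF_v/(\cF_v\cap H)$ into
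\[ \ker\bigl(H^1(I,N)\to H^1(I,W)\bigr)\cong W^I/p^k=\Phi_v/p^k. \]
This proves both assertions on $\cF_v/\mathcal C_v$.

Next, $H/(\cF_v\cap H)$ embeds into $H^1_{\ur}(K_v,W)=W^I/(\mathrm{Fr}-1)W^I$. As $W(K_v)$ is finite, $\mathrm{Fr}-1$ is surjective on the divisible part of $W^I$. Hence $H^1_{\ur}(K_v,W)$ is a quotient of $\Phi_v$. Moreover, $\cU_v/H$ embeds into $H^1(I_{v,k},N)$ by inflation-restriction. This gives the second inequality. Finally, $\cU_v/\mathcal C_v$ embeds into $H^1(K_v,W)$, which is finite if $v\nmid p$.
\end{proof}

\subsection{Tame ramification in dihedral towers}
In this subsection $F_\infty/F$ is a dihedral tower and $Q$ is a finite set of split primes. All composition factors of a $Q$-good module are isomorphic to $\F_p$.

\begin{lemma}\label{lemma:devissage}
Let $N$ be $Q$-good.

\textup{(a)} If $0\to N'\to N\to N''\to0$ is exact, then the map
\[ U^Q(N')\longrightarrow\ker\bigl(U^Q(N)\to U^Q(N'')\bigr) \]
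has finite kernel and cokernel. Hence $X^Q(N'')\to X^Q(N)\to X^Q(N')\to0$ is exact, and $\len X^Q(N)\le\len N\cdot\len X^Q(\F_p)$.

\textup{(b)} Suppose that $g_1,\dots,g_m\in G_{F_\infty}$ act trivially on $N$ and that the $[g_j]$ span $X^Q(\F_p)$. Then only finitely many classes in $U^Q(N)$ vanish at all $G_F$-conjugates of the $g_j$.
\end{lemma}
\begin{proof}
(a) The kernel is a subquotient of $N''$. Let $P$ be the preimage of $U^Q(N)$ in $H^1(F_\infty,N')$. It surjects onto the target of our map. At a prime $w\nmid Q$ with inertia group $I_w$, a class in $P$ restricts into the finite group $\ker(H^1(I_w,N')\to H^1(I_w,N))$. This group is zero if $N$ is unramified at $w$. Only finitely many $w\nmid Q$ remain, because $N$ is $Q$-good. Thus $U^Q(N')$ has finite index in $P$.

(b) For $N=\F_p$ this is the hypothesis. In general, write $U_0(N)$ for the group in question and choose $N'\cong\F_p$ in (a). Then $U_0(N)$ maps to $U_0(N'')$, and a subgroup of finite index in the kernel comes from $U_0(N')$. The claim follows by induction.
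\end{proof}

Let $\mathfrak X$ be the Galois group of the maximal elementary abelian $p$-extension of $F_\infty$ unramified outside $p$. Let $\mathfrak X_Q$ be its quotient by the submodule generated by the Frobenius elements above $Q$.

\begin{lemma}\label{lemma:euler}
If $N$ is $Q$-good, then
\[ \len X^Q(N)\ge\sum_{q\in Q}\len H^1_s(F_q,N)-c\len N. \]
Moreover, $\len X^Q(\F_p)=|Q|-c+\rg_\Omega\mathfrak X_Q$. In particular, $\rg_\Omega\mathfrak X=c+u$.
\end{lemma}
\begin{proof}
Let $S$ consist of the primes above $p$ and the primes outside $Q$ at which $N$ ramifies. They are finitely decomposed in $F_\infty$. Let $F_j$ be the $j$-th layer, and put $N^*=\Hom(N,\mu_{p^\infty})$. For $j\le\infty$, let $U_j\subseteq H^1(F_{S\cup Q}/F_j,N)$ be the group of classes which are trivial above $S$. Let $V_j\subseteq H^1(F_{S\cup Q}/F_j,N^*)$ be the group of classes which are trivial above $Q$.

For finite $j$ these are dual Selmer groups. The Greenberg--Wiles formula \cite[(8.7.9)]{NSW} reads
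\[ \frac{|U_j|}{|V_j|}=\frac{|H^0(F_j,N)|}{|H^0(F_j,N^*)|}\prod_{w\mid Q}\frac{|H^1(F_{j,w},N)|}{|H^0(F_{j,w},N)|}\prod_{w\mid S\infty}\frac1{|H^0(F_{j,w},N)|}. \]
There are $cp^j$ complex places, and $|H^0|=|H^1_{\ur}|$ at finite places. Hence
\[ \len U_j-\len V_j=p^j\Bigl(\sum_{q\in Q}\len H^1_s(F_q,N)-c\len N\Bigr)+O(1). \]
The global restriction maps to the $\Gamma^{p^j}$-invariants are surjective, and their kernels have order at most $|N|$. The local restriction maps are bijective above $Q$. At the boundedly many primes above $S$, their kernels have order at most $|N|$. Therefore $U_j\to U_\infty^{\Gamma^{p^j}}$ and $V_j\to V_\infty^{\Gamma^{p^j}}$ have bounded kernels and cokernels.

Since $U_\infty$ has finite index in $U^Q(N)$, formula \eqref{eq:growth} yields
\[ \len X^Q(N)=\len (V_\infty^\vee)_R+\sum_{q\in Q}\len H^1_s(F_q,N)-c\len N. \]
For $N=\F_p$ we have $N^*\cong\F_p$, $V_\infty^\vee\cong\mathfrak X_Q$ and $H^1_s(F_q,N)\cong\F_p$. The last assertion is the case $Q=\emptyset$.
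\end{proof}

The split primes have density zero, but there are enough of them for our purposes.

\begin{lemma}\label{lemma:primes}
Let $Q_1$ be a finite set of split primes, and let $L/F$ be a finite extension. There is a set $Q_0$ of $c+u$ split primes outside $Q_1$, all completely decomposed in $L$, such that:

\textup{(a)} $\len X^{Q_0}(\F_p)=u$;

\textup{(b)} for every $Q'\subseteq Q_0$ with $|Q'|\le\len X^{Q_1}(\F_p)$, the elements $[\sigma_q]$, $q\in Q'$, are linearly independent in $X^{Q_1}(\F_p)$.
\end{lemma}
\begin{proof}
We may assume that $L/F^+$ is Galois. Let $\mathcal M$ be the maximal elementary abelian $p$-extension of $F_\infty$ unramified outside $p$ and $Q_1\cup\iota Q_1$. It is Galois over $F^+$. The finitely generated $\Omega$-module $\mathfrak Y=\Gal(\mathcal M/F_\infty)$ surjects onto $\mathfrak X$ and onto $U^{Q_1}(\F_p)^\vee$.

By Lemma~\ref{lemma:euler}, (a) holds if the Frobenius elements of $Q_0$ form a basis of $\mathfrak X_R$. We choose the primes one at a time. At each step, the new Frobenius element has to avoid finitely many proper subspaces of $\mathfrak X_R$ and of $X^{Q_1}(\F_p)$. Let $B_1,\dots,B_m\subseteq\mathfrak Y$ be their preimages. Each $\mathfrak Y/B_j$ is a non-zero torsion-free $\Omega$-module.

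Write $x^\iota=\iota x\iota$. We claim that the closed subgroup
\[ C_j=\{x\in\mathfrak Y:x+x^\iota\in B_j\} \]
is not open. Otherwise it contains an open submodule $\mathfrak Y'$. Let $\gamma$ be a topological generator of $\Gamma$. For $x\in\mathfrak Y'$, both $x+x^\iota$ and $\gamma x+\gamma^{-1}x^\iota$ lie in $B_j$. Hence $(\gamma^2-1)\mathfrak Y'\subseteq B_j$, which is impossible.

Thus the $C_j$ have Haar measure zero. The image of $\Gal(\mathcal ML/F_\infty L)$ in $\mathfrak Y$ is open, so this group contains an element $x$ whose image lies in no $C_j$. The image of $(x\iota)^2$ in $\mathfrak Y$ is $x+x^\iota$, which lies outside the closed set $\bigcup B_j$.

By Chebotarev's theorem, infinitely many primes of $F^+$ have a Frobenius element $g\in\Gal(\mathcal ML/F^+)$ so close to $x\iota$ that $g|_L=\iota|_L$ and $g^2|_{\mathcal M}\notin\bigcup B_j$. Such a prime is inert in $F$. The prime $q$ above it is split, decomposes completely in $L$, and has Frobenius element $g^2$.
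\end{proof}

For the rest of this section and in the next one, we fix $n\ge1$, a set $Q_1$, a field $L\supseteq F(\mu_{p^{2n}})$, and a set $Q_0$ as in Lemma~\ref{lemma:primes}. We put $Q=Q_0\cup Q_1$. A \emph{test module} is an $\emptyset$-good module which is killed by $p^n$ and on which $G_L$ acts trivially.

\begin{prop}\label{prop:structure}
Let $N$ be a test module which is free of rank $b$ over $\Z/p^n$. Then localisation at $Q_1$ induces a split exact sequence
\[ 0\longrightarrow\bigoplus_{q\in Q_1}R\otimes_{\Z_p}H^1_s(F_q,N)^\vee\longrightarrow X^Q(N)\longrightarrow X^{Q_0}(N)\longrightarrow0, \]
and $X^{Q_0}(N)\cong(R/p^n)^{ub}$.
\end{prop}
\begin{proof}
The sequence is right exact by definition, and $\len X^{Q_0}(N)\le ubn$ by Lemma~\ref{lemma:devissage}(a). For $q\in Q_0$ we have $H^1_s(F_q,N)\cong N$. Lemma~\ref{lemma:euler} therefore gives
\[ \len X^Q(N)\ge ubn+\sum_{q\in Q_1}\len H^1_s(F_q,N). \]
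Hence the first map is injective and $\len X^{Q_0}(N)=ubn$.

Factor multiplication by $p$ as $N\twoheadrightarrow pN\hookrightarrow N$. Lemma~\ref{lemma:devissage}(a) shows that $X^{Q_0}(N)/p\cong X^{Q_0}(N[p])$, and that this module has length at most $ub$. An $R/p^n$-module of length $ubn$ with $ub$ generators is free. Since all terms are $R/p^n$-modules, the sequence splits.
\end{proof}

\section{A control theorem}\label{section:4}

We will use two elementary observations about the choice of $\sigma_q$.
\begin{itemize}
\item[(O1)] Suppose that $[\tau_q]$ belongs to a linearly independent family in a vector space. Since $[\tau_q]=[\sigma_q\tau_q]-[\sigma_q]$, it can be exchanged for one of these two vectors. After changing the lift $\sigma_q$, it can thus be exchanged for $[\sigma_q]$.
\item[(O2)] If $\mu_{p^n}\subseteq F_q$, then for every lift $\sigma_q$ there is a uniformiser of $F_q$ whose $p^n$-th roots are fixed by $\sigma_q$. Indeed, the Kummer characters of units take every value in $\mu_{p^n}$ at $\sigma_q$.
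\end{itemize}

\begin{thm}\label{thm:control}
Assume that $|Q_1|\le c$, and choose any $a_q\in F_q^\times$ for $q\in Q_1$. Then there exists $a\in F^\times$, lying in $a_q(F_q^\times)^{p^n}$ for all $q\in Q_1$, with the following properties. The field $K=F(\sqrt[p^n]{a})$ has degree $p^n$ over $F$ and is linearly disjoint from $F_\infty$. If $K_\infty=KF_\infty$, then for every test module $N$, restriction induces a map
\[ U^Q(N)\longrightarrow U^{Q_1}(K_\infty,N) \]
with finite kernel and cokernel.
\end{thm}
\begin{proof}
\emph{Step 1: the lifts $\sigma_q$, $q\in Q_0$, can be chosen such that the $[\sigma_q]$ span $X^Q(\F_p)$.} Since $\mathfrak X_{Q_0}$ is torsion, Lemma~\ref{lemma:euler} shows that $X^Q(\F_p)$ has dimension $u+|Q_1|\le|Q_0|$. The kernel of the surjection $X^Q(\F_p)\to X^{Q_1}(\F_p)$ is spanned by the $[\tau_q]$ with $q\in Q_0$. Choose $Q'\subseteq Q_0$ such that the $[\tau_q]$, $q\in Q'$, form a basis of this kernel. By the dimension count, $Q_0\setminus Q'$ has a subset $Q''$ of cardinality $\len X^{Q_1}(\F_p)$. By Lemma~\ref{lemma:primes}(b), the family
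\[ \{[\tau_q]:q\in Q'\}\cup\{[\sigma_q]:q\in Q''\} \]
is a basis of $X^Q(\F_p)$. Now apply (O1) successively to the primes of $Q'$.

\emph{Step 2: the choice of $a$.} For $q\in Q_0$, let $a_q$ be a uniformiser as in (O2). Choose $a'\in F^\times$ which lies in $a_q(F_q^\times)^{p^n}$ for all $q\in Q$. Let $\mathfrak a$ be the part of the ideal $(a')$ prime to $Q$. As the split primes have density zero, the ray class of $\mathfrak a$ modulo $\prod_{q\in Q}q$ contains a prime $\mathfrak l$ which is not split. Write $\mathfrak l=(x)\mathfrak a$ with $x\equiv1$ modulo every $q\in Q$, and put $a=a'x$.

Then $a$ has the prescribed local classes, and it is a unit at all split primes outside $Q$. The extension $K/F$ is totally ramified of degree $p^n$ at the primes of $Q_0\neq\emptyset$. In particular, it is linearly disjoint from $F_\infty$.

\emph{Step 3: descent.} Let $M$ be the module of maps from the set of $p^n$-th roots of $a$ to $N$, with $N\subseteq M$ as the constant maps. It is $Q$-good, since $\mu_p\subseteq F$ and by the choice of $a$. Shapiro's lemma identifies $U^Q(M)$ with $U^Q(K_\infty,N)$, and $U^Q(N)\to U^Q(M)$ with restriction.

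Let $\xi\colon G_{F_\infty}\to M$ be a cocycle, let $q\in Q_0$, and write $\sigma=\sigma_q$, $\tau=\tau_q$ and $\nu=|\kappa_q|$. The element $\sigma$ acts trivially on $M$. The element $\tau$ acts trivially on $N$ and permutes the roots of $a$ in a cycle of length $p^n$. Hence $M^\tau=N$.

On $G_{F_q}$, the cocycle $\xi$ factors through the maximal pro-$p$ quotient, in which $\sigma\tau=\tau^\nu\sigma$. Since $\tau^{p^n}$ acts trivially, we have $\xi(\tau^{p^{2n}})=p^n\xi(\tau^{p^n})=0$. As $\nu\equiv1\pmod{p^{2n}}$, it follows that $\xi(\tau^\nu)=\xi(\tau)$. Therefore
\[ \xi(\sigma)+\xi(\tau)=\xi(\sigma\tau)=\xi(\tau^\nu\sigma)=\xi(\tau)+\tau\xi(\sigma), \]
and so $\xi(\sigma)\in M^\tau=N$. The same argument applies to every $G_F$-conjugate of the pair $(\sigma,\tau)$.

Thus the image of $U^Q(M)$ in $U^Q(M/N)$ consists of classes which vanish at all conjugates of the $\sigma_q$, $q\in Q_0$. This image is finite by Step~1 and Lemma~\ref{lemma:devissage}(b). By Lemma~\ref{lemma:devissage}(a), the map $U^Q(N)\to U^Q(K_\infty,N)$ has finite kernel and cokernel.

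Finally, on an inertia group above $Q_0$, a class in $U^Q(N)$ is a tame homomorphism killed by $p^n$. It becomes zero over $K$, where the ramification index is $p^n$. Hence the image of $U^Q(N)$ lies in $U^{Q_1}(K_\infty,N)$.
\end{proof}

\section{Main theorems}\label{section:5}

\subsection{Admissible extensions}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $i<k$. By Lemmas~\ref{lemma:rho} and \ref{lemma:identify},
\[ r(Y_A)+f_i(Y_A)=\rho_i(X_\cF),\qquad f_i(Z_k)=\rho_i(X_\cU). \]
By Lemmas~\ref{lemma:change} and \ref{lemma:local},
\[ 0\le\rho_i(X_\cF)-\rho_i(X_{\cF\cap\cU})\le t,\qquad 0\le\rho_i(X_\cU)-\rho_i(X_{\cF\cap\cU})\le t+h_k. \]
The theorem follows by subtraction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:A}]
(a) For $v\in\Sigma_s$ we have $A[p^k]\subseteq A(K_v)$, so $h_k=0$. Over an open subgroup $G'\subseteq G$ which fixes $A[p^k]$, the module $Z_k$ is isomorphic to $(Y(K_\infty)/p^k)^{2d}$. Passing to $G'$ multiplies all ranks by $[G:G']$. Hence $f_i(Z_k)=2d\rho_i(Y(K_\infty))$ for $i<k$. This equals $2df_i(Y(K_\infty))$ by Lemma~\ref{lemma:torsion}.

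(b) Here $t=h_k=0$, and $f_i(Y_A)=0$ for large $i$.

(c) Lemmas~\ref{lemma:change} and \ref{lemma:local} show that $\mu(X_\cF)-\mu(X_\cU)$ is bounded independently of $k$. Moreover, $\mu(X_\cU)=\mu(Z_k)$ and $\mu(X_\cF)=k\,r(Y_A)+\sum_{i<k}f_i(Y_A)$.
\end{proof}

\begin{rem}
The proof of Theorem~\ref{thm:A} also applies to the $\Sigma$-fine Selmer group of $W=V/T$, where $V$ is a $\Q_p$-representation unramified outside $\Sigma$ and $T$ is a stable lattice. The only special property of abelian varieties that we used is the finiteness of $W(K_v)$ for $v\in\Sigma_s$. Without it, $\rg_pH^1_{\ur}(K_v,W)\le\rg_p\Phi_v+\dim V^{G_{K_v}}$, and the lower bound decreases by $\sum_{v\in\Sigma_s}\dim V^{G_{K_v}}$.
\end{rem}

\subsection{$\Z_p$-extensions}
From now on $p$ is odd. Let $F'_\infty$ be the anticyclotomic $\Z_p$-extension of an imaginary quadratic field $F'$. The primes above $p$ and the primes above rational primes which decompose in $F'$ are finitely decomposed in $F'_\infty$ (see \cite{Br}). Hence $FF'_\infty/F$ is a dihedral tower for every $\iota$-stable number field $F\supseteq F'(\mu_p)$.

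\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose $F'$ such that $\ell$ is inert in $F'$, while $p$ and the other bad primes of $E$ decompose. Let $B$ be any totally real field in which $\ell$ decomposes completely. Put $F=F'B(E[p^k])$ and $F_\infty=FF'_\infty$. The split primes of bad reduction are exactly the primes above $\ell$. Let $Q_1$ be the set of these primes, and let $t_0=|Q_1|$. Their residue degrees are even, so $[B:\Q]\le t_0\le c$.

We take $n=k$ and $L=F(\mu_{p^{2k}})$, and choose $Q_0$ by Lemma~\ref{lemma:primes}. Since $\mu_{p^k}\subseteq F$, Proposition~\ref{prop:structure} shows that $X=X^Q(\Z/p^k)$ is free of rank $u+t_0$ over $R/p^k$. It also shows that the $[\tau_q]$, $q\in Q_1$, are part of a basis.

Write $Q_1=Q^+\sqcup Q^-$ with $|Q^+|-|Q^-|=\delta$. Put $y_q=[\tau_q]$ for $q\in Q^+$ and $y_q=[\sigma_q]$ for $q\in Q^-$. By (O1), applied in $X/pX$, we can choose the lifts $\sigma_q$ such that the $y_q$ are part of a basis of $X$. For $q\in Q^+$, let $a_q$ be a unit which is not a $p$-th power. For $q\in Q^-$, let $a_q$ be a uniformiser as in (O2). Let $K_\infty/K$ be given by Theorem~\ref{thm:control}.

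Each $q\in Q_1$ has a unique prime $v$ of $K$ above it. The extension $K_v/F_q$ is unramified for $q\in Q^+$ and totally ramified for $q\in Q^-$. In $G_{F_q}^{\mathrm{ab}}/p^k\cong(\Z/p^k)^2$, the image of $G_{K_v}$ is generated by $\tau_q$ in the first case and by $\sigma_q$ in the second.

\emph{Class groups.} A class in $U^Q(\Z/p^k)$ becomes everywhere unramified over $K_\infty$ if and only if it vanishes at all conjugates of the $\tau_q$, $q\in Q^+$. By Theorem~\ref{thm:control},
\[ (Y(K_\infty)/p^k)_R\cong X/\langle y_q:q\in Q^+\rangle\cong(R/p^k)^{u+t_0-|Q^+|}. \]

\emph{Fine Selmer groups.} Since $E[p]\subseteq E(F_q)$ and $p$ is odd, $E$ is a Tate curve over $F_q$. Let $C_q\subseteq E[p^k]$ be the image of $\mu_{p^k}$ under the Tate uniformisation. The group $E(K_v^{\ur})[p^\infty]$ is an extension of a finite cyclic group by $\mu_{p^\infty}$, and it contains $E[p]$. Thus $\rg_p\Phi_v=1$, and $t=t_0$.

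As $v\nmid p$, we have $E(K_v)[p^\infty]/p^k=E(K_v)/p^k$. Hence $\cF_v$ is the Kummer image of $E(K_v)$. Since $K_v^\times\to E(K_v)$ is surjective, this gives
\[ \cF_v=\Hom(G_{K_v},C_q). \]
So a class in $U^Q(E[p^k])$ satisfies the condition $\cF$ above $q$ if and only if it maps all conjugates of $\tau_q$ (for $q\in Q^+$) or of $\sigma_q$ (for $q\in Q^-$) into $C_q$. Let $\lambda_q$ generate the annihilator of $C_q$ in $E[p^k]^\vee$. We use Lemmas~\ref{lemma:change} and \ref{lemma:identify}, with the unramified condition outside $\Sigma_s$, and Theorem~\ref{thm:control}. They give
\[ (Y_E/p^k)_R\cong\bigl(X\otimes E[p^k]^\vee\bigr)/\langle y_q\otimes\lambda_q:q\in Q_1\rangle\cong(R/p^k)^{2u+t_0}. \]
Therefore $\delta_i=2u+t_0-2(u+t_0-|Q^+|)=\delta$ for all $i<k$.
\end{proof}

\begin{example}
Let $p=3$, $k=1$, $E=X_0(14)$ and $F=\Q(\mu_3)=\Q(E[3])$. The prime $2$ is inert in $F$ and $7$ decomposes, so the above proof applies to the anticyclotomic tower, with $Q_1=\{2\}$. Here $u=0$, since $F$ has class number one and only one prime above $3$ (see \cite[Proposition~13.22]{Wa}). The choice $Q^+=Q_1$ yields a $\Z_3$-extension of a sextic field with $\mu(Y(K_\infty))=0$ and $r(Y_E)+f_0(Y_E)=1$. Thus even the equivalence of Coates--Sujatha and Lim--Murty fails for general $\Z_p$-extensions.
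\end{example}

Theorem~\ref{thm:C} follows from the next result, in which $A^*$ denotes the dual abelian variety.

\begin{thm}\label{thm:real}
Let $F_\infty/F$ be a dihedral tower. Let $A/F$ be an abelian variety of dimension $d$ with $A[p]\subseteq A(F)$ and with good reduction at all split primes. Let $Q_1$ be a set of at most $c$ split primes, and let $n\ge1$. Then there is an extension $K/F$ of degree $p^n$ such that $K_\infty=KF_\infty$ satisfies $\Sigma_s=\emptyset$ and
\begin{align*}
 (Y(K_\infty)/p^n)_R&\cong(R/p^n)^{u}\oplus\bigoplus_{q\in Q_1}R\otimes_{\Z_p}\bigl(\kappa_q^\times/p^n\bigr),\\
 (Y_A/p^n)_R&\cong(R/p^n)^{2du}\oplus\bigoplus_{q\in Q_1}R\otimes_{\Z_p}\bigl(A^*(\kappa_q)/p^n\bigr).
\end{align*}
\end{thm}
\begin{proof}
For $L=F(A[p^n],\mu_{p^{2n}})$, both $\Z/p^n$ and $A[p^n]$ are test modules. Apply Theorem~\ref{thm:control} with uniformisers $a_q$. A prime of $K$ splits completely in $K_\infty$ only if it lies above a split prime, so $\Sigma_s=\emptyset$.

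The ramification above $Q_1$ is now absorbed by $K$ in the same way as that above $Q_0$. Hence $(U^\emptyset(K_\infty,N)^\vee)_R\cong X^Q(N)$ for both test modules $N$. For $N=\Z/p^n$ the left hand side is $(Y(K_\infty)/p^n)_R$. For $N=A[p^n]$ it is $(Y_A/p^n)_R$, by Lemmas~\ref{lemma:change} and \ref{lemma:identify}.

The right hand side is given by Proposition~\ref{prop:structure}. By local duality, $H^1_s(F_q,N)^\vee\cong H^1(\kappa_q,N^*)$. By Hilbert's Theorem~90 and Lang's theorem, this group is $\kappa_q^\times/p^n$ or $A^*(\kappa_q)/p^n$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $(a_i)_{i\ge k}$ and $(b_i)_{i\ge k}$ be non-increasing and eventually zero. Suppose first that we are given a dihedral tower $F_\infty/F$ with the following properties:
\begin{itemize}
\item[$(*)$] $E$ has good reduction at all split primes, the $p$-adic image of $G_F$ is $1+p^kM_2(\Z_p)$, and $c\ge a_k+b_k$.
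\end{itemize}
Choose integers $m_1,\dots,m_{a_k}$ and $e_1,\dots,e_{b_k}$, all larger than $k$, such that
\[ \#\{j:m_j>i\}=a_i,\qquad\#\{j:e_j>i\}=b_i\qquad(i\ge k). \]
Let $n$ be larger than $k$ and than all of these integers.

Fix a basis of the Tate module in which $\iota=\diag(1,-1)$, and let $\alpha,\beta\in1+p^k\Z_p$. By Chebotarev's theorem, infinitely many primes of $F^+$ have Frobenius element $\iota\diag(\alpha,\beta)$ in $F(E[p^n])/F^+$. They are inert in $F$. The primes $q$ above them are split, and their Frobenius acts on $E[p^n]$ as $\diag(\alpha^2,\beta^2)$. Hence
\[ \kappa_q^\times/p^n\cong\Z_p/(p^n,\alpha\beta-1),\qquad E(\kappa_q)/p^n\cong\Z_p/(p^n,\alpha-1)\oplus\Z_p/(p^n,\beta-1). \]
We take $\alpha=1+p^k$, and use the following two values of $\beta$:
\[
\begin{array}{c|c|c}
\beta&\kappa_q^\times/p^n&E(\kappa_q)/p^n\\ \hline
(1+p^{m_j})/\alpha&\Z/p^{m_j}&\Z/p^k\oplus\Z/p^k\\
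1+p^{e_j}&\Z/p^k&\Z/p^k\oplus\Z/p^{e_j}
\end{array}
\]
Let $Q_1$ consist of distinct primes, one for each $m_j$ and one for each $e_j$. Theorem~\ref{thm:real} yields $K_\infty/K$ with $\Sigma_s=\emptyset$ and
\begin{equation}\label{eq:tails}
 f_i(Y(K_\infty))=u+a_i,\qquad r(Y_E)+f_i(Y_E)=2u+b_i\qquad(k\le i<n).
\end{equation}

(a) Let $C=\max|d_i|$. Put $a_i=C(m+1-i)$ and $b_i=2a_i+d_i$ for $k\le i\le m$, and $a_i=b_i=0$ for $i>m$. Both sequences are non-increasing. Choose an imaginary quadratic field $F'$ in which $p$ and all bad primes of $E$ decompose. Let $B$ be a real multiquadratic field of degree at least $a_k+b_k$, and put $F=F'B(E[p^k])$ and $F_\infty=FF'_\infty$. The degree of $F$ over $\Q(E[p^k])$ is a power of $2$, so $G_F$ still surjects onto the pro-$p$ group $1+p^kM_2(\Z_p)$. Thus $(*)$ holds. Taking $n>m$ in \eqref{eq:tails}, we obtain $\delta_i=b_i-2a_i=d_i$.

(b) Let $F'=\Q(\mu_5)$. Lang and Trotter showed that $\Q(E[5])=F'$ and that the $5$-adic image of $G_{F'}$ is $1+5M_2(\Z_5)$ (see \cite[Part~I, \S8]{LT}). Let $B/\Q$ be cyclic of prime conductor $\ell\ne11$ and of degree $5^j\ge\max(5,a_k+b_k)$. Then $11$ and $\ell$ decompose completely in $F'$.

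The field $F'$ has class number one, and its units are real up to roots of unity. By class field theory, every non-zero $\Q_5$-linear form $\lambda$ on $\Q_5(\mu_5)$ with $\lambda(\bar x)=-\lambda(x)$ defines a character $G_{F'}\to\Q_5$ which is inverted by $\iota$. Its value at the Frobenius element of a prime $(\pi)\nmid5$ is $\frac12\lambda(\log(\pi/\bar\pi))$. For $\pi\mid11\ell$, the quotient $\pi/\bar\pi$ is not a root of unity, so its logarithm is non-zero. We can therefore choose $\lambda$ such that all these values are non-zero. The character cuts out a dihedral tower $F'_\infty/F'$ in which no prime above $5\cdot11\cdot\ell$ is split. Moreover, $Y(F'_\infty)=0$ by \cite[Proposition~13.22]{Wa}.

Put $F=B(E[5^k])$ and $F_\infty=FF'_\infty$. The prime $\ell$ is totally ramified in $B$ and unramified in $\Q(E[5^\infty])$, so $(*)$ holds. The extension $F/F'$ is a Galois $5$-extension unramified outside $5\cdot11\cdot\ell$. Hence $\F_5[\Gal(F/F')]$ is $\emptyset$-good for $F'_\infty/F'$. Lemma~\ref{lemma:devissage}(a) and Shapiro's lemma show that $Y(F_\infty)/5$ is finite, that is, $u=0$.

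Now \eqref{eq:tails} for $i=n-1$ gives $r(Y_E)=0$ and $f_{n-1}(Y_E)=f_{n-1}(Y(K_\infty))=0$. Since the $f_i$ are non-increasing, the asserted equalities hold for all $i\ge k$.
\end{proof}

\begin{rem}
By \cite[Corollary~7.4]{KM1}, one has $\mu(Y_A)=2d\mu(Y(K_\infty))$ under the hypotheses of \eqref{eq:KM}, provided that $k$ is strictly larger than all exponents in the elementary module of $Y(K_\infty)[p^\infty]$. The strict inequality is necessary. Indeed, for every $e>k$ the above proof gives an example with
\[ Y(K_\infty)_R\cong R/5^k,\qquad (Y_E)_R\cong R/5^k\oplus R/5^e. \]
It also gives one with $Y(K_\infty)_R\cong R/5^e$ and $(Y_E)_R\cong(R/5^k)^2$. So neither $\mu$-invariant is bounded in terms of the other.
\end{rem}

\begin{thebibliography}{NSW}
\bibitem[AB]{AB} K.~Ardakov and K.~A.~Brown, \emph{Primeness, semiprimeness and localisation in Iwasawa algebras}, Trans. Amer. Math. Soc. 359 (2007).
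\bibitem[Br]{Br} D.~Brink, \emph{Prime decomposition in the anti-cyclotomic extension}, Math. Comp. 76 (2007).
\bibitem[CS]{CS} J.~Coates and R.~Sujatha, \emph{Fine Selmer groups of elliptic curves over $p$-adic Lie extensions}, Math. Ann. 331 (2005).
\bibitem[Ha]{Ha} M.~Harris, \emph{Correction to: $p$-adic representations arising from descent on abelian varieties}, Compositio Math. 121 (2000).
\bibitem[HO]{HO} T.~Hiranouchi and T.~Ohshita, \emph{Asymptotic behavior of class groups and cyclotomic Iwasawa theory of elliptic curves}, arXiv:2203.16039.
\bibitem[How]{Ho} S.~Howson, \emph{Euler characteristics as invariants of Iwasawa modules}, Proc. London Math. Soc. 85 (2002).
\bibitem[HW]{HW} D.~Hubbard and L.~C.~Washington, \emph{Iwasawa invariants of some non-cyclotomic $\Z_p$-extensions}, arXiv:1703.06550.
\bibitem[Iw]{Iw} K.~Iwasawa, \emph{On the $\mu$-invariants of $\Z_\ell$-extensions}, in: Number theory, algebraic geometry and commutative algebra, Kinokuniya, Tokyo, 1973.
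\bibitem[KM1]{KM1} S.~Kleine and K.~M\"uller, \emph{Fine Selmer groups and ideal class groups}, arXiv:2110.07386.
\bibitem[KM2]{KM2} S.~Kleine and K.~M\"uller, \emph{Fine Selmer groups of modular forms}, arXiv:2205.06615.
\bibitem[LM]{LM} M.~F.~Lim and V.~K.~Murty, \emph{The growth of fine Selmer groups}, arXiv:1504.02522.
\bibitem[LS]{LS} M.~F.~Lim and R.~Sujatha, \emph{Fine Selmer groups of congruent Galois representations}, arXiv:1603.08640.
\bibitem[LT]{LT} S.~Lang and H.~Trotter, \emph{Frobenius distributions in $\mathrm{GL}_2$-extensions}, Lecture Notes in Math. 504, Springer, 1976.
\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.
\bibitem[Oz]{Oz} M.~Ozaki, \emph{Construction of $\Z_p$-extensions with prescribed Iwasawa modules}, J. Math. Soc. Japan 56 (2004), 787--801.
\bibitem[PS]{PS} D.~Prasad and S.~Shekhar, \emph{Relating the Tate--Shafarevich group of an elliptic curve with the class group}, Pacific J. Math. 312 (2021).
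\bibitem[PW]{PW} R.~Pollack and T.~Weston, \emph{On anticyclotomic $\mu$-invariants of modular forms}, Compositio Math. 147 (2011).
\bibitem[Se]{Se} J.-P.~Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972).
\bibitem[Ve]{Ve} O.~Venjakob, \emph{On the structure theory of the Iwasawa algebra of a $p$-adic Lie group}, J. Eur. Math. Soc. 4 (2002).
\bibitem[Wa]{Wa} L.~C.~Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.
\end{thebibliography}

\end{document}
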